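\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\NN{\mathbb N}
\newcommand\tick{\mathtt{tick}}
\newcommand\suc{\mathtt s}
\newcommand\out[2]{\overline{#1}\langle #2\rangle}
\newcommand\match[4]{\mathtt{match}\ #1\ \{0\mapsto #2;\ \suc(#3)\mapsto #4\}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\code[1]{\ulcorner #1\urcorner}
\newcommand\Nat{\mathsf{Nat}}
\newcommand\Out{\mathsf{Out}}
\newcommand\In{\mathsf{In}}
\newcommand\New{\mathsf{New}}
\newcommand\emp{\mathsf{emp}}
\newcommand\Lab{\mathsf{Lab}}
\newcommand\Snd{\mathsf{Snd}}
\newcommand\Rcv{\mathsf{Rcv}}
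\newcommand\At{\mathsf{At}}
\newcommand\rt{\mathsf{root}}
\newcommand\past{\mathrm{past}}
\newcommand\pre{\mathrm{pre}}
\newcommand\post{\mathrm{post}}
\newcommand\tg{\mathrm{tg}}
\newcommand\spn{\mathrm{span}}

\title{Sized Types with Credits and Debts for the Exact\\ Parallel Complexity of Pi-Calculus Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the span of $\pi$-calculus processes, their running time when processors are unlimited. Baillot, Ghyselen and Kobayashi gave a type system with usages whose derivations yield sound bounds on the span. We give a type system for the same calculus that is sound and relatively complete, for upper and lower bounds alike. A well-sorted process can be assigned the interval $[I,J]$ if and only if its span lies in $[I,J]$ on every admissible input. The system combines sized types with two additive resources. Credits rule out impossible synchronizations, and debts guarantee that chosen synchronizations can take place. Every side condition is an entailment between index constraints. We also show that the system with usages is incomplete for every choice of index functions, and we refute its authors' conjecture on linear processes.
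\end{abstract}

\section{Introduction}

Type systems can certify bounds on the cost of a program as a function of the size of its inputs. For sequential functional programs the reach of this method is well understood: linear dependent types derive every true bound on running time, provided that valid facts about indices are taken for granted~\cite{DLG}. To our knowledge, no such result is available for the parallel complexity, or \emph{span}, of the $\pi$-calculus.

Baillot and Ghyselen~\cite{BG} gave a sized type system for span in which a channel is used at one point in time. Baillot, Ghyselen and Kobayashi~\cite{BGK} handled repeated uses of a channel, as in a semaphore, by means of usages annotated with time intervals. Their main theorem says that a derivation of $P\triangleleft[I,J]$ in a reliable context bounds the span of $P$ by $J$ from above and, in the absence of free integer variables, by $I$ from below. The converse fails in both directions. Their lower bounds count only ticks that precede all communication. For upper bounds, we shall exhibit a closed process of span $1$ to which their system gives no finite bound.

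In this paper we design a type system for which the implication becomes an equivalence. The difficulty is that an input and an output on the same channel need not be able to meet. One may be a consequence of the other, or they may arise from different outcomes of an earlier race. A complete system must exclude every such pair. We do this with \emph{credits}, which come in colours, are passed between processes and are never created. Two processes cannot meet if together they would hold more credits of some colour than existed initially. The heart of the completeness proof is that this simple argument always suffices, even with one credit per colour. Lower bounds use a dual resource, \emph{debts}, which cannot be discarded.

\textbf{Contributions.}
(i) We define a type system whose side conditions each concern one constructor or one communication. It has no global invariant on configurations and no reduction relation on types.
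(ii) We prove it sound and relatively complete for upper and lower bounds on the span of all well-sorted processes (Theorem~\ref{t:main}). This covers races, name passing, name creation and multiple servers on one channel. Completeness is meant in the sense of~\cite{Cook,DLG}: indices may use all total computable functions, and valid entailments between them are free.
(iii) We show that the gain does not come from the index language. With any function symbols, the system of~\cite{BGK} remains incomplete, and the comparison with~\cite{BG} conjectured there fails by an unbounded factor (Proposition~\ref{p:limits}).
(iv) We give derivations that use only linear arithmetic, including the exact span of a semaphore with a variable number of clients.

\textbf{Paper outline.} Sect.~\ref{s:calculus} recalls the calculus and its span, and Sect.~\ref{s:types} presents the type system. Sect.~\ref{s:main} contains the main theorem and examples. Sect.~\ref{s:related} compares with earlier work. The longer proofs are in the Appendix.

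\section{The Pi-calculus and its Span}\label{s:calculus}

The calculus and the cost model are those of~\cite{BGK}.

\subsection{Syntax and Sorts}

Expressions and processes are given by
\begin{align*}
e &::= v \mid 0 \mid \suc(e)\\
P,Q &::= 0 \mid (P|Q) \mid a(\tilde v).P \mid {!a}(\tilde v).P \mid \out a{\tilde e}.P \mid (\nu a)P \mid \tick.P\\
&\qquad\mid \match ePyQ .
\end{align*}
A replicated input is called a \emph{server}. Only $\tick$ takes time.

A \emph{sorting}~\cite{Milner} is a finite set of channel sorts $\sigma$, each with a list $\mathrm{ob}(\sigma)$ whose entries are channel sorts or $\Nat$. Sortings may be recursive. A process is \emph{well sorted} if its variables are given sorts so that:
\begin{itemize}
\item subjects of prefixes and restricted names have channel sorts;
\item a channel of sort $\sigma$ carries tuples of sorts $\mathrm{ob}(\sigma)$;
\item $0$, $\suc$ and $\mathtt{match}$ operate on $\Nat$.
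\end{itemize}
A \emph{program} is a well-sorted process with distinct bound variables whose free variables $\tilde x$ have sort $\Nat$. Excluding free channels loses nothing, since restricting them does not change the span. We write $P(\tilde n)$ for the instance in which $\tilde x$ is replaced by the numerals $\tilde n$.

\subsection{Parallel Complexity: Span and Threads}

An annotated process $m:P$ stands for $P$ started at time $m$. Structural congruence $\equiv$ is generated by the commutative monoid laws for $|$, exchange and extrusion of restrictions, and
\[
0:P\equiv P\qquad m:(P|Q)\equiv (m:P)|(m:Q)\qquad m:(\nu a)P\equiv(\nu a)(m:P)\qquad m:(n:P)\equiv(m+n):P .
\]
Reduction $\Rightarrow$ is closed under $\equiv$, parallel composition, restriction and annotation. Its axioms are $\tick.P\Rightarrow 1:P$, the selection of a branch by $\mathtt{match}$, the rule
\[
(n:a(\tilde v).P)\mid(m:\out a{\tilde e}.Q)\ \Rightarrow\ \max(m,n):(P[\tilde v:=\tilde e]\mid Q),
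\]
and the same rule for a server, in which $n:{!a}(\tilde v).P$ is also kept.

\begin{definition}[Span]
Put $\mathcal C(m:P)=m+\mathcal C(P)$, $\mathcal C(P|Q)=\max(\mathcal C(P),\mathcal C(Q))$, $\mathcal C((\nu a)P)=\mathcal C(P)$, and $\mathcal C(P)=0$ in the other cases. Then $\spn(P)=\sup\{\mathcal C(Q)\mid P\Rightarrow^*Q\}$.
\end{definition}

\begin{example}[Motivating Example]\label{e:sem}
The following program creates $x$ clients that compete for a semaphore $a$. Its span is $x$.
\[
(\nu a)(\nu b)\Big(\,!b(y).\match y0z{(a().\tick.\out a{}\mid\out bz)}\ \Big|\ \out bx\ \Big|\ \out a{}\,\Big)
\]
\end{example}

It is convenient to run a program $P$ without substitution. A \emph{thread} is a triple $(t,Q,\eta)$. Here $t\in\NN$ is its time, $Q$ is an occurrence of a subterm of $P$, and $\eta$ maps the variables in scope at $Q$ to integers or names of the right sorts. A \emph{configuration} is a finite multiset of threads. The initial one consists of $(0,P,[\tilde x\mapsto\tilde n])$. A \emph{local step} replaces one thread:
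\begin{align*}
(t,Q_1|Q_2,\eta)&\to(t,Q_1,\eta),\ (t,Q_2,\eta)\\
(t,(\nu a)Q,\eta)&\to(t,Q,\eta[a\mapsto\alpha])\qquad\text{with $\alpha$ new to the run}\\
(t,\tick.Q,\eta)&\to(t+1,Q,\eta),
\end{align*}
and a $\mathtt{match}$ moves to the selected branch at the same time, binding the predecessor if there is one. A \emph{communication} takes $(t,\out a{\tilde e}.Q,\eta)$ and $(u,b(\tilde v).Q',\eta')$ with $\eta(a)=\eta'(b)$, and produces
\[
(\max(t,u),Q,\eta)\quad\text{and}\quad(\max(t,u),Q',\eta'[\tilde v\mapsto\eta(\tilde e)]).
\]
If the receiver is a server, we regard it as consumed and produced again, unchanged, as a third thread.

\begin{lemma}[Threads]\label{l:threads}
$\spn(P(\tilde n))$ is the supremum of the times of the threads in reachable configurations.
\end{lemma}

The proof is in Appendix~\ref{a:threads}.

\section{Types with Credits and Debts}\label{s:types}

\subsection{Indices}

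Indices are as in~\cite{BGK}. A \emph{finite index} is a term over index variables and function symbols, which denote total functions on $\NN$. An \emph{index} is a finite index or $\infty$. A \emph{constraint} compares two indices by $\le$, $<$, $=$ or $\ne$. For a set of variables $\varphi$ and a finite set of constraints $\Phi$, we write $\varphi;\Phi\vDash C$ if every valuation $\rho:\varphi\to\NN$ satisfying $\Phi$ satisfies $C$.

We assume symbols for constants, addition, multiplication and truncated subtraction. They define $\max$ and the characteristic function $[C]$ of a constraint. The signature is \emph{universal} if its symbols denote exactly the total computable functions. In that case every decidable predicate is expressed by a constraint.

From now on we fix:
\begin{itemize}
\item a program $P$ with free variables $\tilde x$;
\item \emph{parameters} $\varphi_0$, including one variable $n_l$ for each $x_l$, and constraints $\Phi_0$ on them;
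\item a finite index $I$ and an index $J$ over $\varphi_0$, which are the bounds to be certified.
\end{itemize}
All sets $\varphi$ below contain $\varphi_0$, and all indices introduced below are finite. For a valuation $\rho_0$ of $\varphi_0$, we write $P\rho_0$ for $P(\rho_0(\tilde n))$.

\subsection{Credits and Contracts}

We reserve an index variable $c$ for \emph{colours}. An index over $(\varphi,c)$ describes a multiset of colours. For instance $\delta_X:=[c=X]$ is one item of colour $X$. The initial multiset of credits is an index $B$ over $(\varphi_0,c)$, called the \emph{budget}.

\begin{definition}[Assertions]
An \emph{assertion} over $\varphi$ is a pair $A=\langle\Phi;R\rangle$ of constraints on $\varphi$ and an index $R$ over $(\varphi,c)$. We put
\[
\langle\Phi;R\rangle*\langle\Phi';R'\rangle=\langle\Phi\cup\Phi';R+R'\rangle,\qquad\emp=\langle\emptyset;0\rangle,
\]
and write $(\Phi)$ for $\langle\Phi;0\rangle$. We write $\langle\Phi;R\rangle\sqsubseteq\langle\Phi';R'\rangle$ if there is an index $W$ over $\varphi$ such that
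\[
(\varphi,c);\ \Phi_0,\Phi,\ R\{W/c\}\le B\{W/c\}\ \vDash\ C\qquad\text{for all }C\in\Phi'\cup\{R'\le R\}.
\]
\end{definition}

Thus constraints may be copied and credits may be dropped. One may also use the fact that the credits of a chosen colour $W$ are within the budget.

A valuation \emph{satisfies} $\langle\Phi;R\rangle$ if it satisfies $\Phi_0$ and $\Phi$. The \emph{weight} of the assertion is then the function $\NN\to\NN$ denoted by $R$. Weights are added and compared pointwise. The definition immediately gives:
\begin{itemize}
\item[(E)] If $A\sqsubseteq A'$, $\rho$ satisfies $A$, and the weight of $A$ is at most the budget, then $\rho$ satisfies $A'$ and the weight of $A'$ is at most that of $A$.
\end{itemize}

Every name will carry an integer \emph{label}, chosen when it is created. A communication is described by:
\begin{itemize}
\item the label $k$ of its channel;
\item the sender's data $o=(t,i,\tilde m)$, where $t$ is the sender's time and $\tilde m$ lists the sizes or labels of the transmitted values;
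\item the receiver's data $(u,j)$, where $u$ is the receiver's time.
\end{itemize}
The \emph{ghosts} $i$ and $j$ are auxiliary integers chosen by the two parties.

\begin{definition}[Contracts]
A \emph{contract} for a channel sort $\sigma$ consists of four assertions
\[
\Out_\sigma(k,o),\qquad \In_\sigma(k,u,j),\qquad \Out'_\sigma(k,o,u,j),\qquad \In'_\sigma(k,o,u,j)
\]
over $\varphi_0$ and the displayed variables. It is \emph{reliable} if
$\Out_\sigma*\In_\sigma\sqsubseteq\Out'_\sigma*\In'_\sigma$.
The \emph{declarations} of a typing are a budget $B$, a reliable contract for each channel sort, and an assertion $\New(k)$ over $(\varphi_0,k)$.
\end{definition}

The unprimed assertions say what each party brings to a communication, and the primed ones what it takes away. The assertion $\New(k)$ is the price of creating a name with label $k$.

\subsection{Type System}

The type $\Nat[X]$ describes the integer $X$. Size intervals are expressed by constraints. The type $\sigma[X]$ describes a name of sort $\sigma$ and label $X$. Variables have the type given by the context $\Gamma$, the expression $0$ has type $\Nat[0]$, and $\suc(e)$ has type $\Nat[X+1]$ if $e$ has type $\Nat[X]$.

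A judgment $\varphi;A;\Gamma\vdash T:Q$ says that $Q$, started at time $T$ with the resources $A$, never ticks past the deadline $J$. The rules are in Figure~\ref{f:rules}.

In the communication rules, the data of the partner are fresh variables. All that is known of them comes from the contract. The assertion $F$ is kept by the process across the communication. A server has an invariant $S$ that depends on a ghost state $j$. The state starts at $G$ and becomes $G'$ after a call.

\begin{figure}[t]
\small
\begin{gather*}
\text{(zero)}\ \frac{}{\varphi;A;\Gamma\vdash T:0}\qquad
\text{(par)}\ \frac{\varphi;A_1;\Gamma\vdash T:Q_1\qquad\varphi;A_2;\Gamma\vdash T:Q_2}{\varphi;A_1*A_2;\Gamma\vdash T:Q_1|Q_2}\\[2mm]
\text{(tick)}\ \frac{A\sqsubseteq(T+1\le J)\qquad\varphi;A;\Gamma\vdash T+1:Q}{\varphi;A;\Gamma\vdash T:\tick.Q}\qquad
\text{(nu)}\ \frac{\varphi;A;\Gamma,a:\sigma[L]\vdash T:Q}{\varphi;A*\New(L);\Gamma\vdash T:(\nu a)Q}\\[2mm]
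\text{(if)}\ \frac{\Gamma\vdash e:\Nat[X]\qquad\varphi;A*(X=0);\Gamma\vdash T:Q_1\qquad\varphi;A*(X\ge1);\Gamma,y:\Nat[X-1]\vdash T:Q_2}{\varphi;A;\Gamma\vdash T:\match e{Q_1}y{Q_2}}\\[2mm]
\text{(out)}\ \frac{\Gamma\vdash\tilde e:\mathrm{ob}(\sigma)[\tilde X]\qquad(\varphi,u,j);F*\Out'_\sigma(L,T,G,\tilde X,u,j);\Gamma\vdash\max(T,u):Q}{\varphi;F*\Out_\sigma(L,T,G,\tilde X);\Gamma\vdash T:\out a{\tilde e}.Q}\\[2mm]
\text{(in)}\ \frac{(\varphi,o);F*\In'_\sigma(L,o,T,G);\Gamma,\tilde v:\mathrm{ob}(\sigma)[\tilde m]\vdash\max(t,T):Q}{\varphi;F*\In_\sigma(L,T,G);\Gamma\vdash T:a(\tilde v).Q}\\[2mm]
\text{(serv)}\ \frac{F*\In'_\sigma(L,o,T,j)\sqsubseteq S\{G'/j\}*A\qquad(\varphi,j,o);A;\Gamma,\tilde v:\mathrm{ob}(\sigma)[\tilde m]\vdash\max(t,T):Q}{\varphi;S\{G/j\};\Gamma\vdash T:{!a}(\tilde v).Q}\\[2mm]
\text{(sub)}\ \frac{A\sqsubseteq A'\qquad\varphi;A';\Gamma\vdash T:Q}{\varphi;A;\Gamma\vdash T:Q}
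\end{gather*}
\caption{Typing Rules for Processes. In (out), (in) and (serv), $a:\sigma[L]$ belongs to $\Gamma$, the index $G$ is over $\varphi$, and the variables added to $\varphi$ are fresh. In (serv), $S=F*\In_\sigma(L,T,j)$, the assertion $F$ is over $(\varphi,j)$, and $G'$ is over $(\varphi,j,o)$.}
\label{f:rules}
\end{figure}

\subsection{Debts}

A lower bound requires a run that reaches time $I$. We describe such a run by numbering its communications.

\begin{definition}[Schedule]
A \emph{schedule} consists of an index $N$ over $\varphi_0$ and indices $\Lab(p)$, $\Snd(p)$, $\Rcv(p)$ over $(\varphi_0,p)$, such that
\[
(p<N)*\New(\Lab(p))*\New(\Lab(p))\sqsubseteq(0=1).
\]
\end{definition}

Each $p<N$ is an \emph{appointment}, on the name labelled $\Lab(p)$, between a sender with ghost $\Snd(p)$ and a receiver with ghost $\Rcv(p)$. The displayed condition ensures that at most one name has this label. The debt of colour $2p$ is a promise to send at appointment $p$, and the debt of colour $2p+1$ is a promise to receive. The debt $2N$ is a promise to reach time $I$.

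\begin{definition}[Debts]\label{d:debts}
A derivation \emph{certifies} $I$ if each of its judgments can be given an index $D$ over $(\varphi,c)$, its \emph{debt}, so that the root has debt $[c\le 2N]$ and the conditions below hold. For (serv), the index $D$ is over $(\varphi,j,c)$ and is attached to the invariant $S$. The debt of the conclusion is then $D\{G/j\}$.

Each condition is an entailment under $\Phi_0$, $T<I$, and the constraints of the assertion in the conclusion (those of $S$, for (serv)). The debts of the premises are written $D'$, $D_1$, $D_2$.
\begin{itemize}
\item For (zero), $D=0$. For (par), $D=D_1+D_2$. For (tick), (nu) and (sub), $D=D'$.
\item For (if), $D=D_1$ when $X=0$, and $D=D_2$ when $X\ge1$.
\item For (out), (in) and (serv), there is an index $E$, over the variables of $D$ other than $c$, for which the next two conditions hold whenever $D$ is not identically zero. Put $\varepsilon=0$ for (out) and $\varepsilon=1$ otherwise.
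\begin{itemize}
\item[(due)] $E<N$ and $L=\Lab(E)$. The ghost of the process ($G$, or $j$ for a server) is $\Snd(E)$ if $\varepsilon=0$, and $\Rcv(E)$ if $\varepsilon=1$. For $c<2E+2$ we have $D=\delta_{2E+\varepsilon}$.
\item[(carry)] Assume also the constraints of $F*\Out'_\sigma$ (respectively $F*\In'_\sigma$), and that the partner's ghost is the one scheduled for $E$. Then $D=\delta_{2E+\varepsilon}+D'$ for (out) and (in), and $D=\delta_{2E+1}+D'+D\{G'/j\}$ for (serv).
\end{itemize}
\end{itemize}
We write $\varphi_0;\Phi_0\vdash P\triangleleft[I,J]$ if, for some declarations and schedule, there is a derivation of
\[
\varphi_0;\langle\emptyset;B\rangle;\tilde x:\Nat[\tilde n]\vdash0:P
\]
that certifies $I$.
\end{definition}

The hypothesis that $D$ is not identically zero is the constraint $D\{c'/c\}\ge1$ for a fresh variable $c'$. So every side condition of the system has the form $\varphi;\Phi\vDash C$. When $I=0$, all conditions on debts are vacuous.

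\section{Soundness, Completeness and Examples}\label{s:main}

\begin{theorem}[Main Theorem]\label{t:main}
Consider the statements:
\begin{enumerate}
\item[(a)] $\varphi_0;\Phi_0\vdash P\triangleleft[I,J]$;
\item[(b)] $\sem I_{\rho_0}\le\spn(P\rho_0)\le\sem J_{\rho_0}$ for every valuation $\rho_0$ satisfying $\Phi_0$.
\end{enumerate}
Then (a) implies (b). If the signature is universal, (b) implies (a).
\end{theorem}

In particular, a closed program of finite span $n$ has the type $[n,n]$. Some oracle for the side conditions is unavoidable. Indeed, a program can simulate a counter machine and tick when it halts, so the programs of span $0$ are not recursively enumerable.

\subsection{Subject Reduction and Soundness}

Fix a derivation as in (a) and a valuation $\rho_0$ satisfying $\Phi_0$.

\begin{definition}[Typed Configurations]
A \emph{typing} of the configuration reached by a run gives a label $\lambda(\alpha)$ to each name created in the run. To each thread $(t,Q,\eta)$ it gives a node $\varphi;A;\Gamma\vdash T:Q$ of the derivation, not concluded by (sub), and a valuation $\rho$ extending $\rho_0$. At a (serv) node we read $S$ for $A$, and $\rho$ is also defined on $j$. We require:
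\begin{itemize}
\item[(T1)] $\rho$ satisfies $A$ and $\sem T_\rho=t$. For $v:\sigma[X]$ in $\Gamma$, the value $\eta(v)$ is the integer $\sem X_\rho$ if $\sigma=\Nat$, and a name of sort $\sigma$ and label $\sem X_\rho$ otherwise.
\item[(T2)] Every $\New(\lambda(\alpha))$ is satisfied. The weights of these assertions and of the assertions of all threads sum to at most the budget.
\end{itemize}
\end{definition}

\begin{lemma}[Subject Reduction]\label{l:sr}
The initial configuration has a typing, and every step takes a typed configuration to a typed configuration.
\end{lemma}

The proof, in Appendix~\ref{a:sr}, moves each thread from its node to the corresponding premises. We use the typing constructed there.

\begin{proof}[Proof of Theorem~\ref{t:main}, (a) implies (b)]
\emph{Upper bound.} Suppose that a thread of time $t$ ticks. By (T1), (T2), (E) and the first premise of (tick), $t+1\le\sem J_{\rho_0}$. Every other time is $0$, a copy of an earlier time, or the maximum of two earlier times. Lemma~\ref{l:threads} concludes.

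\emph{Lower bound.} Suppose that all reachable threads have time less than $\sem I_{\rho_0}$. Then the conditions of Definition~\ref{d:debts} apply to every thread of a typed configuration. The debt of a thread is the value of $D$ at its node and valuation. We also write $N$ for the value of $N$.

Local steps preserve the sum of the debts. Any sequence of them is finite, because they replace a subterm by smaller ones. Call a reachable typed configuration a \emph{$p$-stage} if no local step is possible and its debts sum to the characteristic function of $[2p,2N]$. Local steps from the initial configuration lead to a $0$-stage.

In a $p$-stage with $p\le N$, no thread is a $\mathtt{match}$, by well-sortedness, and a thread $0$ owes nothing. So every thread that owes something is an input, a server or an output. By (due), it has an appointment $E<N$ and owes $2E+\varepsilon$, whence $E\ge p$. Since some thread owes $2N$, there is no $N$-stage.

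Now let $p<N$, and consider the thread that owes $2p$. Its appointment satisfies $2p<2E+2$, so (due) forces $2p=2E+\varepsilon$. It is therefore an output with $E=p$. Likewise, the thread that owes $2p+1$ is an input or a server with $E=p$. Both subjects have label $\Lab(p)$. By (T2), (E) and the condition on schedules, they are the same name.

Let these two threads communicate. Their ghosts are the scheduled ones, so by (carry) exactly the debts $2p$ and $2p+1$ disappear. Local steps then lead to a $(p+1)$-stage. By induction there is an $N$-stage, a contradiction.
\end{proof}

\subsection{Unfolding and Completeness}\label{s:complete}

We unfold the program in the manner of Petri nets~\cite{NPW,Engelfriet}. Fix $\rho_0$. A history is a thread together with the steps that caused it.

\begin{definition}[Histories and Events]
Histories and events are finite trees, defined by simultaneous induction. A history $h$ has a thread and a finite set of events $\past(h)$. An event $f$ \emph{consumes} a set $\pre(f)$ of histories and \emph{produces} a set $\post(f)$.
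\begin{itemize}
\item $\rt$ is a history, with the initial thread and an empty past.
\item If the thread of $h$ has a local step, then $(h)$ is an event consuming $h$. The name it creates, if any, is $\alpha_h$.
\item If $h,h'$ are concurrent and the thread of $h$ can send to that of $h'$, then $(h,h')$ is an event consuming both.
\item The $r$-th thread produced by the step of an event $f$ gives a history $f\cdot r\in\post(f)$. Its past is $\{f\}\cup\bigcup_{d\in\pre(f)}\past(d)$. In a communication, $r=1$ is the sender's continuation, $r=2$ the receiver's, and $r=3$ the renewed server, if there is one.
\end{itemize}
A set of events is \emph{consistent} if no two distinct members consume a common history. Histories $h,h'$ are \emph{concurrent} if $h\ne h'$ and $\past(h)\cup\past(h')$ is consistent and consumes neither of them.
\end{definition}

The \emph{depth} of $\rt$ is $0$. The depth of $f$, and of each $f\cdot r$, is one more than the largest depth in $\pre(f)$. We identify trees with integer codes, and write $\code{h,h'}$ for the code of a pair. By recursion on trees, one can decide from $\rho_0$ whether a tree is a history or an event, and compute all the data above.

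\begin{lemma}[Histories and Runs]\label{l:hist}
The past of a history $h$ is consistent and does not consume $h$. Up to the choice of new names, the threads of histories are exactly the threads in reachable configurations.
\end{lemma}

The proof is in Appendix~\ref{a:hist}. The next lemma is the key to completeness. It shows that every failure of concurrency is witnessed by a single credit.

\begin{lemma}[Separation]\label{l:sep}
One can assign to each history $d$ a function $w_d:\NN\to\{0,1\}$, computable uniformly in $\rho_0$ and $d$, such that:
\begin{itemize}
\item[(W1)] $\sum_{d\in\post(f)}w_d\le\sum_{d\in\pre(f)}w_d$ for every event $f$.
\item[(W2)] If $h,h'$ are not concurrent, then $w_h(\code{h,h'})=w_{h'}(\code{h,h'})=1$.
\item[(W3)] $\delta_{\code{h,h}}+\sum_{d\in\post((h))}w_d\le w_h$ for every local event $(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{line} is a sequence of histories in which each member after the first is produced by an event that consumes the previous one. Along a line, depths increase strictly and pasts grow. Every history ends a line starting at $\rt$. If $f\in\past(h)$, then some line leads from a member of $\post(f)$ to $h$.

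Let $h,h'$ be non-concurrent histories. We define a finite set $Z(h,h')$ containing both.

\emph{Case 1: $h=h'$, or one of them is consumed in the past of the other.} Then there is a line from $\rt$ that contains both and ends at one of them. Let $Z(h,h')$ be such a line.

\emph{Case 2: otherwise.} By Lemma~\ref{l:hist}, there are distinct events $f\in\past(h)$ and $f'\in\past(h')$ that consume a common history $d$. Let $Z(h,h')$ be the union of a \emph{trunk}, which is a line from $\rt$ to $d$, and two \emph{branches}, which are lines from $\post(f)$ to $h$ and from $\post(f')$ to $h'$. The trunk followed by either branch is a line.

We claim that no event produces two members of $Z(h,h')$. Two histories produced by one event have the same depth, so they do not lie on one line. They also have the same past. If they lay on the two different branches, this past would contain both $f$ and $f'$, contradicting its consistency. This proves the claim.

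Moreover, if an event produces a member of $Z(h,h')$, then it consumes the preceding member of the corresponding line. Hence, for every event $f_0$,
\[
|Z(h,h')\cap\post(f_0)|\le|Z(h,h')\cap\pre(f_0)|.
\]
Make all choices by least code. Put $w_d(c)=1$ if $c=\code{h,h'}$ for non-concurrent histories $h,h'$ with $d\in Z(h,h')$, and $w_d(c)=0$ otherwise. This gives (W1) and (W2). Finally, $Z(h,h)$ contains $h$ and nothing deeper. This gives (W3) at the colour $\code{h,h}$, and (W1) gives it at all other colours.
\end{proof}

We now take the budget $B=1$. A thread with history $h$ uses $h$ as its ghost and holds the credits $w_h$. By (W2), a sender and a receiver whose credits fit in the budget are concurrent, so their communication really occurs in some run. Appendices~\ref{a:upper} and~\ref{a:lower} turn this into the following two statements, for a universal signature.

\begin{proposition}[Upper Bounds]\label{p:upper}
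If the upper bound in (b) holds, then for suitable declarations $\varphi_0;\langle\emptyset;1\rangle;\tilde x:\Nat[\tilde n]\vdash0:P$ is derivable. The declarations and the derivation tree depend only on $P$, and the number of nodes is linear in the size of $P$.
\end{proposition}

\begin{proposition}[Lower Bounds]\label{p:lower}
If the lower bound in (b) also holds, then this derivation certifies $I$ for a suitable schedule.
\end{proposition}

Together they show that (b) implies (a), which completes the proof of Theorem~\ref{t:main}.

\begin{corollary}
Suppose that the system of~\cite{BGK} derives $\varphi;\Phi;\Gamma\vdash Q\triangleleft[I,J]$, with $Q$ unannotated, $\Gamma$ reliable, $I$ finite and all function symbols computable. Restrict the free channels of $Q$. For each $x:\Nat[I_x,J_x]$ in $\Gamma$, add a parameter $n_x$ and the constraints $I_x\le n_x\le J_x$. Over a universal signature, the resulting program has the type $[I,J]$ in our system.
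\end{corollary}

\begin{proof}
Erasing indices and usages from the derivation gives a sorting. By the index and variable substitution lemmas of~\cite{BGK}, each admissible instance is a closed process typed there with the corresponding instance of $[I,J]$. Their soundness theorem then gives (b).
\end{proof}

\subsection{Examples}

The derivation of Proposition~\ref{p:upper} encodes histories in indices and is not meant for practical use. The following derivations need only linear arithmetic with conditionals, so their side conditions are decidable. In all of them $\Out'=\emp$.

\begin{example}[Semaphore]
We give the program of Example~\ref{e:sem} the type $[n,n]$, where $x:\Nat[n]$. Label $a$ by $1$ and $b$ by $2$, and take $B=n\delta_0+\delta_1+\delta_2$ and $\New(k)=\langle\emptyset;\delta_k\rangle$. The contracts are:
\[
\begin{array}{llll}
b:&\Out=\langle t=0,i=m;\ m\delta_0\rangle&\In=(u=0)&\In'=\Out\\
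a:&\Out=\langle i=t;\ t\delta_0\rangle&\In=\langle u=0;\ \delta_0\rangle&\In'=\langle i=t;\ (t+1)\delta_0\rangle.
\end{array}
\]
Both are reliable. A call with argument $m\ge1$ gives one credit to the new client and $m-1$ to the next call. A message sent on $a$ at time $t$ carries $t$ credits. The client that receives it holds $t+1$ credits, so the budget gives $t+1\le n$. This justifies its tick, and the client then sends these $t+1$ credits at time $t+1$.

For the lower bound we may assume $n\ge1$, since the conditions are under $T<n$. The ghost $j$ of the server counts its calls, and clients receive with ghost $0$. Take $N=2n$. For $p<n$, let $(\Lab,\Snd,\Rcv)$ be $(2,n-p,p)$ at $p$ and $(1,p,0)$ at $n+p$. The initial call owes $0$ and the initial message on $a$ owes $2n$. In state $j$ the server owes
\[
[2j+1,2n-1]\ \cup\ [2n+2j+1,4n].
\]
Its body owes nothing unless $j<n$ and $m=n-j$. In that case the next call owes $2j+2$ if $j+1<n$, and the client owes $2(n+j)+1$ and $2(n+j)+2$. The client keeps the latter debt if it receives at time $j$, and owes nothing otherwise. After its tick, either it is the sender of appointment $n+j+1$ or it has reached time $n$. \qed
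\end{example}

\begin{example}[Two Servers]
The process
\[
(\nu a)\big(\tick.!a(y).\match y0z{\out az}\mid\out a{10}\mid\tick.\tick.!a(y').0\big)
\]
has span $2$, and~\cite{BGK} reports the bound $10$ for it. We obtain $[2,2]$ without credits. Take $\New=\emp$, $\Out=(t\le2)$, $\In=(u\le2)$ and $\In'=(t\le2,u\le2)$. Take $N=0$, and give the only debt to the last component, which reaches time $2$ by local steps. \qed
\end{example}

\begin{example}[Return Channels]
Consider the server
\[
!b(y,r).\match y{\out r{}}z{(\nu r')(\out b{z,r'}\mid r'().\tick.\out r{})},
\]
called at time $0$ with $x:\Nat[n]$ and a new channel. The label of a return channel serves as its deadline. Take $\New=\emp$ and $\In=(u=0)$ for both sorts. For return channels take $\Out=\In'=(t\le k)$, and for $b$ take $\Out=\In'=(t=0,\ m_1\le m_2\le n)$. Label the first return channel $n$, and label $r'$ by $m_2-1$. The reply on $r'$ arrives by time $m_2-1$, so the tick ends by time $m_2\le n$. This gives the bound $[0,n]$. \qed
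\end{example}

\section{Related Work}\label{s:related}

The closest work is~\cite{BGK}, together with its predecessor~\cite{BG}. We take from them the calculus, the span, the indices and the term ``reliable''. Checking and inference algorithms for sized types of this kind are studied in~\cite{AAU}.

It is conjectured in~\cite{BGK} that a bound $J$ derivable in the system of~\cite{BG} is also derivable with usages, whenever the process uses its channels linearly. We read this with the integer variables keeping their types. The two branches of a $\mathtt{match}$ count as alternatives, as they do in the appendix of~\cite{BGK}.

\begin{proposition}[Limits of Usages]\label{p:limits}
The following holds for every choice of function symbols.
\begin{enumerate}
\item The closed process $(\nu a)(\nu b)(!b().a().\tick.\out a{}\mid\out b{}\mid\out a{})$ has span $1$. The only upper bound derivable for it in~\cite{BGK} is $\infty$.
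\item For $q\ge1$ and $x_1,\dots,x_q:\Nat[0,1]$, the linear process
\[
P_q=(\nu a_1)\cdots(\nu a_q)\Big(a_1().\cdots.a_q().0\ \Big|\ \prod_{l=1}^q\match{x_l}{\out{a_l}{}}{y_l}{\tick.\out{a_l}{}}\Big)
\]
has the bound $1$ in~\cite{BG}. Every upper bound derivable for it in~\cite{BGK} is at least $q$. Hence the conjecture is false.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{a:comparison}.

Parallel time has also been analysed with temporal session types~\cite{DHP} and, recently, in the separation logic Parcas for fork-join programs~\cite{Parcas}. Both come with soundness theorems for other languages. The span credits of Parcas are spent by ticks. Ours are not spent by ticks, and serve to restrict who can meet whom. Intersection types characterize the absence of runtime errors in a fragment of the $\pi$-calculus~\cite{DVMY}, but do not address span.

Relative completeness is due to Cook~\cite{Cook}, and the use of a universal index language follows Dal Lago and Gaboardi~\cite{DLG}. Recording the past in auxiliary variables is a classical route to completeness for concurrent programs, going back to the method of Owicki and Gries~\cite{OG}. Our reliability condition resembles the satisfaction and cooperation tests for CSP~\cite{LG,AFR}. A recent completeness theorem for logical atomicity in Iris~\cite{ZGT} maintains an invariant on the trace. In our proof, each thread records only its own causal past, and conservation of credits replaces the shared invariant.

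Credits are related to the potentials of amortized analysis~\cite{HJ}, and their transfer along channels to ownership transfer in separation logic~\cite{OHearn,FRS}. In Petri net terms, each colour is a non-increasing place invariant of the unfolding~\cite{NPW,Engelfriet}. Lemma~\ref{l:sep} is an elementary fact about occurrence nets, in the spirit of the exactness of the state equation for acyclic nets~\cite{Murata}. Ordered debts adapt the obligations used for lock-freedom and deadlock-freedom~\cite{Kobayashi,LMS}. The idea of improving lower bounds through lock-freedom is suggested in a footnote of~\cite{BGK}. Debts require progress along one chosen run only, which matches the definition of span as a supremum.

\section{Conclusion}

We gave a type system that derives exactly the valid upper and lower bounds on the span of well-sorted $\pi$-calculus programs, relative to entailment between computable indices. It contains the bounds obtainable with usages, and gives finite bounds where usages give none. We have not addressed inference. A natural next step is to search for linear contracts and budgets, such as those of our examples, by constraint solving.

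\appendix
\section{Comparison with Usages}\label{a:comparison}

We prove Proposition~\ref{p:limits}. In this section only, $\In$, $\Out$ and $\sqsubseteq$ have their meaning from~\cite{BGK}. An action $\In^M_C$ or $\Out^M_C$ has an obligation $M=[M^-,M^+]$ and a capacity $C$. The capacity is an interval $[C^-,C^+]$, or a single index $C^+$, in which case we put $C^-=0$. We use the following facts from~\cite{BGK}.

\begin{itemize}
\item[(U1)] \emph{Prefixes.} An input or output typed with capacity $C$ contributes an action with obligation $[0,0]$ and capacity $C$. It delays the other channels by adding $[C^-,C^+]$ to their top-level obligations. Unless $C=[\infty,\infty]$, its upper complexity bound is $C^+$ plus that of the continuation. For a call to a server, the latter is first replaced by its maximum with the bound of the server's body. A server has the same effect on usages as an input, but also replicates them. A tick delays usages by $[1,1]$.
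\item[(U2)] \emph{Other rules.} Parallel composition composes usages and takes the maximum of the bounds. Both branches of a $\mathtt{match}$ are typed with the same usages. Subtyping may enlarge the complexity interval, and allows a channel of usage $U$ to be used as $V$ when $U\sqsubseteq V$. Restricted channels have reliable usages.
\item[(U3)] \emph{Subusage.} We have $U\sqsubseteq0$. The relation $\sqsubseteq$ is transitive, and is preserved by prefixing, parallel composition, replication and delay. If $U$ is reliable and $U\sqsubseteq V$, then $V$ is reliable (their lemma ``Properties of Subusage'').
\item[(U4)] \emph{Reliability.} Suppose that a reliable usage contains $\In^M_C.U\mid\Out^{M'}_{C'}.V$ in parallel. Then $M'^+\le M^-+C^+$. If $C$ is an interval, also $M^++C^-\le M'^-$. The symmetric inequalities hold for $C'$. Replacing the pair by $U|V$, delayed by the componentwise maximum of $M$ and $M'$, preserves reliability.
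\end{itemize}
By (U4), an action that can meet a partner with $M'^-=0$ has $C^-=0$. In particular, its capacity is not $[\infty,\infty]$.

\begin{proof}[Proof of Proposition~\ref{p:limits}]
\emph{Part 1.} The server is called once, so there is one tick and the span is $1$.

Take a derivation, and instantiate the index variables of the server's body as they are instantiated at the call. This is allowed by the index substitution lemma of~\cite{BGK}. The server and the call on $b$ both have obligation $[0,0]$. By (U3) and (U4), both their capacities have lower end $0$. By (U1)--(U3), the following usage of $a$ is then reliable, for some $M$ with $M^-=0$:
\[
!\In^M_C.\Out^{[1,1]}_{C_1}.0\ \mid\ \Out^{[0,0]}_{C_2}.0 .
\]
Here $C$ is the capacity of the input on $a$. The first synchronization gives $C^-=0$. By induction on $r$, after $r$ synchronizations there is an output whose obligation has upper end at least $r$. It can meet another copy of the input, so $r\le M^-+C^+=C^+$ for all $r$. Hence $C^+=\infty$, and the body has upper bound $\infty$. The capacity of the call is not $[\infty,\infty]$, so the call has upper bound $\infty$ as well.

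\emph{Part 2.} In~\cite{BG}, a channel type carries the time at which the channel communicates. An output costs this time. An input costs this time and advances all channels by it, and a tick costs $1$ and advances all channels by $1$. Give every $a_l$ the time $1$. The first input costs $1$ and brings all channels to time $0$, so the later inputs are free. The two branches of each $\mathtt{match}$ cost $1$ and $1+0$. Thus $P_q$ has the bound $1$.

Now take a derivation with usages, with no index variables or constraints. Let $C_l$ be the capacity of the input on $a_l$. Seen from the top level, this input has the obligation $M_l=\sum_{r<l}[C_r^-,C_r^+]$. Since $x_l:\Nat[0,1]$, both branches of the $l$-th $\mathtt{match}$ are typed under true constraints. By (U1)--(U3), a usage of the form
\[
\In^{M_l}_{C_l}.0\ \mid\ \Out^{[r,r]}_{C'}.0
\]
is therefore reliable both for $r=0$ and for $r=1$.

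The case $r=0$ gives $C_l^-=0$ for every $l$. So $M_l^-=0$, and no $C_l$ is $[\infty,\infty]$. The case $r=1$ then gives $C_l^+\ge1$. By (U1), the derived upper bound is at least $\sum_lC_l^+\ge q$.
\end{proof}

\section{Proofs}

\subsection{Proof of Lemma~\ref{l:threads} (Threads)}\label{a:threads}

Call a process \emph{guarded} if it is an input, a server, an output, a tick or a $\mathtt{match}$. Using $\equiv$, an annotated process can be written, under restrictions, as a parallel composition of components $t:Q$ with $Q$ guarded or $0$. Consider the multiset of guarded components, up to renaming of restricted names and up to $\equiv$ inside the components. Each axiom of $\equiv$ preserves this multiset and the value of $\mathcal C$.

By induction on its derivation, a step $\Rightarrow$ rewrites one or two guarded components by a reduction axiom. The new value of $\mathcal C$ is the maximum of the old value and the annotation of the result. Conversely, every such rewriting is a step $\Rightarrow$.

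Read a thread $(t,Q,\eta)$ as $t:Q\eta$. The local steps for $|$ and $\nu$ terminate and compute the components, without changing the largest time. The other steps perform exactly the rewritings above, and update the largest time as $\mathcal C$ is updated. The reachable values of $\mathcal C$ are therefore the reachable values of the largest time. \qed

\subsection{Proof of Lemma~\ref{l:sr} (Subject Reduction)}\label{a:sr}

Suppose that (T1) and (T2) hold, but that some thread sits at the conclusion of (sub). Its weight is within the budget, so by (E) we can move it to the premise, preserving (T1) and (T2). When a thread arrives at the conclusion $S\{G/j\}$ of (serv), we extend its valuation by $j\mapsto\sem G_\rho$, which satisfies $S$ with the same weight. It is thus enough to place threads at arbitrary nodes.

The initial thread is placed at the root with the valuation $\rho_0$. Its weight is the budget.

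\textbf{Case} of a local step. The new threads go to the premises, with the same valuation. For (par), the weight is split. For (tick), it is unchanged. For (nu), the new name gets the label $\sem L_\rho$, and $\New(L)$ passes from the thread to the name. For (if), the value of $e$ is $\sem X_\rho$ by (T1). So the constraint of the selected branch holds, and the predecessor, if any, is $\sem{X-1}_\rho$.

\textbf{Case} of a communication. Let $\rho$ and $\rho'$ be the valuations of the sender and the receiver. Their subjects denote the same name. By (T1), the two nodes use the same sort $\sigma$, and their label indices have the same value.

Extend $\rho_0$ to a valuation $\theta$ as follows. The variable $k$ gets this label. The tuple $o$ gets the sender's values of $(T,G,\tilde X)$. The pair $(u,j)$ gets the receiver's time and ghost. Then $\theta$ satisfies $\Out_\sigma*\In_\sigma$, whose weight is within the budget by (T2). By reliability and (E), $\theta$ satisfies $\Out'_\sigma*\In'_\sigma$, whose weight is no larger.

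Extend $\rho$ by the values of $(u,j)$ under $\theta$, and $\rho'$ by those of $o$. The extended valuations satisfy $F*\Out'_\sigma$ and $F*\In'_\sigma$ respectively, each with its own $F$, and the total weight has not increased. The time of the continuations is the maximum of the two times. The received values have the indices $\theta(\tilde m)$, by (T1) for the sender. So the continuations can be placed at the premises of (out) and (in).

If the receiver is a server, apply (E) to the first premise of (serv). The extended $\rho'$ satisfies $S\{G'/j\}*A$, with no larger weight. The body goes to the second premise. The server stays at its node, with $j$ set to the value of $G'$. Since $j$ does not occur in its $T$ or $\Gamma$, (T1) still holds for it. \qed

\subsection{Proof of Lemma~\ref{l:hist} (Histories and Runs)}\label{a:hist}

The events in $\past(h)$ are no deeper than $h$, so they consume only histories of smaller depth. In particular they do not consume $h$.

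Consistency follows by induction. For $h=(d)\cdot r$, the set $\past(d)$ is consistent and does not consume $d$. For $h=(d,d')\cdot r$, the set $\past(d)\cup\past(d')$ is consistent and consumes neither $d$ nor $d'$, by concurrency. In both cases, adding the last event preserves consistency.

Given $h$, perform the events of $\past(h)$ in order of non-decreasing depth. A history consumed by one of them is $\rt$ or is produced by a shallower member of $\past(h)$. By consistency it has not been consumed before. So every step is possible. The name $\alpha_d$ is created only by the event $(d)$, so it is new at that point. At the end, $h$ is present.

Conversely, we attach histories to the threads of a run. Let $\mathcal E$ be the set of events performed so far. We maintain three properties:
\begin{enumerate}
\item $\mathcal E$ is consistent;
\item the current histories are distinct and are not consumed by $\mathcal E$;
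\item $\mathcal E$ contains the past of each history that is current or consumed by $\mathcal E$.
\end{enumerate}
They imply that any two current histories are concurrent. So the next step is that of an event $f$, up to the choice of a new name. By the second property $f\notin\mathcal E$. By the third, no member of $\post(f)$ is current or consumed by $\mathcal E$. Hence all three properties hold after the step. \qed

\subsection{Proof of Proposition~\ref{p:upper} (Upper Bounds)}\label{a:upper}

All functions and predicates on histories used below are computable from $\rho_0$. By universality they are expressed by indices and constraints. We put $w_d=0$ when $d$ is not a history. The \emph{index} of a value is the value itself for an integer, and $h$ for the name $\alpha_h$. Thus distinct names have distinct labels.

\textbf{Declarations.} Take $B=1$ and $\New(k)=\langle\emptyset;\delta_{\code{k,k}}\rangle$. For each sort $\sigma$, define the constraints:
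\begin{itemize}
\item $\Psi_{\rm out}(k,t,i,\tilde m)$: $i$ is a history whose thread is an output at time $t$, on a name of sort $\sigma$ and index $k$, of values with indices $\tilde m$;
\item $\Psi_{\rm in}(k,u,j)$: $j$ is a history whose thread is an input or a server at time $u$, on a name of sort $\sigma$ and index $k$;
\item $\Psi$: both of the above hold and $(i,j)$ is an event.
\end{itemize}
The contract is
\[
\Out_\sigma=\langle\Psi_{\rm out};w_i\rangle\qquad
\In_\sigma=\langle\Psi_{\rm in};w_j\rangle\qquad
\Out'_\sigma=\langle\Psi;w_{(i,j)\cdot1}\rangle\qquad
\In'_\sigma=\langle\Psi;w_{(i,j)\cdot2}+w_{(i,j)\cdot3}\rangle .
\]
To check reliability, take $W=\code{i,j}$. The hypothesis $w_i(W)+w_j(W)\le1$ and (W2) show that $i$ and $j$ are concurrent. Their subjects have the same index, so they are the same name. Hence $(i,j)$ is an event. The inequality between weights is (W1).

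\textbf{Derivation.} Let $Q$ be an occurrence of a subterm of $P$, and let $\Gamma$ type the variables in scope at $Q$ with their sorts. For indices $H,T$, let $\At_Q(H,T,\Gamma)$ be the constraint saying that $H$ is a history with thread $(T,Q,\eta)$, where the values of $\eta$ have the indices listed in $\Gamma$. Put
\[
[Q,H,T,\Gamma]=\langle\At_Q(H,T,\Gamma);w_H\rangle .
\]
We derive $\varphi;[Q,H,T,\Gamma];\Gamma\vdash T:Q$ for all $\varphi,H,T,\Gamma$, by induction on $Q$.

In each case we use (sub) below the rule for $Q$, and above each of its premises. Since constraints can be copied, we keep $\At_Q(H,T,\Gamma)$ in the conclusion of that rule. It remains to list the entailments needed. Below, $Q'$ is the continuation of $Q$.

\textbf{Case} $0$. Use (zero).

\textbf{Case} $Q_1|Q_2$. By (W1), $[Q,H,T,\Gamma]\sqsubseteq[Q_1,(H)\cdot1,T,\Gamma]*[Q_2,(H)\cdot2,T,\Gamma]$.

\textbf{Case} $\tick.Q'$. By (W1), $[Q,H,T,\Gamma]\sqsubseteq[Q',(H)\cdot1,T+1,\Gamma]$. The history $(H)\cdot1$ has time $T+1$. By Lemmas~\ref{l:hist} and~\ref{l:threads}, $T+1$ is at most the span, hence at most $J$ under $\Phi_0$. This is the only use of the hypothesis on $J$.

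\textbf{Case} $(\nu a)Q'$. Take $L=H$. By (W3),
\[
[Q,H,T,\Gamma]\sqsubseteq[Q',(H)\cdot1,T,(\Gamma,a:\sigma[H])]*\New(H).
\]

\textbf{Case} of a $\mathtt{match}$ on $e:\Nat[X]$, with branches $Q_1,Q_2$. By (W1),
\begin{align*}
[Q,H,T,\Gamma]*(X=0)&\sqsubseteq[Q_1,(H)\cdot1,T,\Gamma],\\
[Q,H,T,\Gamma]*(X\ge1)&\sqsubseteq[Q_2,(H)\cdot1,T,(\Gamma,y:\Nat[X-1])].
\end{align*}

\textbf{Case} of an output. Take $G=H$ and $F=(\At_Q(H,T,\Gamma))$. By definition, $[Q,H,T,\Gamma]\sqsubseteq F*\Out_\sigma(L,T,H,\tilde X)$. The constraint $\Psi$ says that $(H,j)$ is an event whose receiver has time $u$. Therefore
\[
F*\Out'_\sigma(L,T,H,\tilde X,u,j)\sqsubseteq[Q',(H,j)\cdot1,\max(T,u),\Gamma].
\]

\textbf{Case} of an input. Take the same $G$ and $F$, and let $\Gamma'=\Gamma,\tilde v:\mathrm{ob}(\sigma)[\tilde m]$. Then $[Q,H,T,\Gamma]\sqsubseteq F*\In_\sigma(L,T,H)$, and
\[
F*\In'_\sigma(L,o,T,H)\sqsubseteq[Q',(i,H)\cdot2,\max(t,T),\Gamma'].
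\]

\textbf{Case} of a server. With the same $\Gamma'$, take
\[
F=(\At_Q(j,T,\Gamma)),\qquad G=H,\qquad G'=(i,j)\cdot3,\qquad A=[Q',(i,j)\cdot2,\max(t,T),\Gamma'].
\]
Then $[Q,H,T,\Gamma]\sqsubseteq S\{H/j\}$. Under $\Psi$, the history $G'$ has the same thread as $j$. So the constraints of $F*\In'_\sigma$ imply those of $S\{G'/j\}*A$. Both assertions have the weight $w_{(i,j)\cdot2}+w_{(i,j)\cdot3}$.

This ends the induction. Since $w_{\rt}\le1$, we have $\langle\emptyset;1\rangle\sqsubseteq[P,\rt,0,\tilde x:\Nat[\tilde n]]$. The derivation has a bounded number of nodes for each subterm of $P$, and none of its indices was chosen using $\Phi_0$ or $J$. \qed

\subsection{Proof of Proposition~\ref{p:lower} (Lower Bounds)}\label{a:lower}

\textbf{Schedule.} Let $\rho_0$ satisfy $\Phi_0$. By Lemmas~\ref{l:threads} and~\ref{l:hist}, some history has time at least $\sem I_{\rho_0}$. Let $g$ be the one with least code. If $\rho_0$ does not satisfy $\Phi_0$, put $g=\rt$. Since $\Phi_0$ is decidable and the search terminates, $g$ is a total computable function of $\rho_0$.

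List the communications in $\past(g)$ as $f_0,\dots,f_{N-1}$, by non-decreasing depth and then by code. Define $\Snd$ and $\Rcv$ by $f_p=(\Snd(p),\Rcv(p))$, and let $\Lab(p)$ be the index of the channel of $f_p$. The condition on schedules holds with $W=\code{\Lab(p),\Lab(p)}$, because $B=1$.

\textbf{Debts of histories.} The \emph{parent} of $(h)\cdot r$ is $h$. The parent of $(h,h')\cdot1$ is $h$, and that of $(h,h')\cdot2$ and $(h,h')\cdot3$ is $h'$. This makes the histories into a tree with root $\rt$. Give each colour $c\le2N$ a target:
\[
\tg(2p)=\Snd(p),\qquad\tg(2p+1)=\Rcv(p)\quad(p<N),\qquad\tg(2N)=g.
\]
Put $D_h(c)=1$ if $c\le2N$ and $h$ is $\tg(c)$ or an ancestor of $\tg(c)$, and $D_h(c)=0$ otherwise. Then $D_{\rt}=[c\le2N]$, and a child owes only colours that its parent owes. The past of every target is contained in $\past(g)$.

Let $h\ne g$ be a history with $D_h\ne0$, and let $c$ be a colour that it owes. There are two possibilities.
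\begin{itemize}
\item $h=\tg(c)$. Then $c<2N$, the event $f_{\lfloor c/2\rfloor}$ consumes $h$, and no child of $h$ owes $c$.
\item $h$ is a proper ancestor of $\tg(c)$. Then exactly one child of $h$ owes $c$. That child is produced by an event of $\past(\tg(c))\subseteq\past(g)$, and this event consumes $h$.
\end{itemize}
Since $\past(g)$ is consistent, all these events are one and the same event $f$. With $d$ ranging over the children of $h$ in $\post(f)$, we obtain
\begin{equation}\label{eq:debt}
D_h=\sum_dD_d\quad\text{if $f$ is local},\qquad\qquad
D_h=\delta_{2p+\varepsilon}+\sum_dD_d\quad\text{if }f=f_p,
\end{equation}
where $\varepsilon=0$ if $h$ is the sender and $\varepsilon=1$ if it is the receiver.

In the second case, every colour $c$ owed by such a child $d$ is at least $2p+2$. This is clear for $c=2N$. For $c<2N$ we have $f_p\in\past(\tg(c))$. So $f_p$ is strictly shallower than $f_{\lfloor c/2\rfloor}$, and $p<\lfloor c/2\rfloor$.

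\textbf{Debts of judgments.} In the derivation of Appendix~\ref{a:upper}, give the debt $D_H$ to the rule for $Q$ with history $H$, and to the instances of (sub) directly below it. Give the debt $D_j$ to the invariant of a server. The conditions for (sub) are then trivial, and the root has debt $[c\le2N]$.

At any other node, the hypotheses of Definition~\ref{d:debts} include $\At_Q(H,T,\Gamma)$ and $T<I$, where we read $j$ for $H$ in the case of a server. So $H$ is a history different from $g$.

\textbf{Case} (zero). No event consumes $H$, so $D_H=0$.

\textbf{Case} (par), (tick), (nu), (if). The only event consuming $H$ is $(H)$. If $D_H\ne0$, the condition is the first equation of~\eqref{eq:debt}. If $D_H=0$, the children of $H$ owe nothing either.

\textbf{Case} (out), (in), (serv). Let $E$ be the number $p$ such that $f_p$ consumes $H$, or $0$ if there is none. Suppose that $D_H\ne0$. Then such a $p$ exists, and $H$ is the sender or the receiver of $f_p$. Condition (due) follows from the definition of the schedule, the second equation of~\eqref{eq:debt}, and the bound $2p+2$ on the colours owed by the children.

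Under the hypothesis of (carry), the two ghosts form the event $f_p$. The premise, and the new invariant in the case of a server, then carry exactly the debts of the children of $H$ in $\post(f_p)$. So (carry) is the second equation of~\eqref{eq:debt}. \qed

\end{document}
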